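\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Problm}[thm]{Problem}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{problem}{\begin{Problm}\rm}{\end{Problm}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\cm}{{\mathfrak m}}
\newcommand{\cp}{{\mathfrak p}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\GL}{GL}
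\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\id}{id}
\begin{document}
\begin{center}
{\Large\bf Entire Group Laws over\\[1mm] Non-Archimedean Fields}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Lazard proved that a polynomial group law on affine space is nilpotent.
For holomorphic group laws on complex affine space this is false.
We show that it is true for group laws given by entire power series
over any complete non-archimedean field, in every characteristic:
a rigid analytic group whose underlying space is affine $n$-space
is nilpotent of class at most~$n$.
In characteristic~$0$, such a group is isomorphic to a unipotent
algebraic group. In positive characteristic, it need not be algebraic.
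\end{abstract}
{\footnotesize {\em Classification}: 14G22 (primary), 14L05, 20F18, 20G25, 22E20\\[2mm]
{\em Key words}: rigid analytic group, entire group law, Lazard's theorem,
nilpotent group, unipotent group, contraction group, exponential map}\vspace{4mm}

\begin{center}
{\bf\Large Introduction}
\end{center}
Let $\K$ be a field which is complete for a non-trivial non-archimedean
absolute value. A power series over~$\K$ is \emph{entire} if it converges
on polydiscs of all radii. An \emph{entire group law} of dimension~$n$
is a rigid analytic group over~$\K$ whose underlying space is the analytic
affine space~$\A^n$. In other words, multiplication and inversion are given by
$n$-tuples of entire series.

If these series are polynomials, then the group is nilpotent, by a theorem of
Lazard~\cite{Laz}. Kowalski and Pillay~\cite{KP} extended this to
pro-algebraic and differential algebraic group structures on affine
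spaces. There is no extension to complex analytic groups, as the law
\[
(a,b)(a',b')\;=\;(a+a',\,b+e^ab')
\]
on ${\mathbb C}^2$ shows. It is natural to ask on which side the
non-archimedean entire laws fall. Lazard's method, reduction to finite fields,
is not available for them, because an entire law has infinitely many
coefficients and need not preserve any large polydisc.
The structure theorems for rigid groups known to us concern other classes,
such as proper groups~\cite{Lue} and commutative $p$-divisible
groups~\cite{Far}. We have not found the question treated, or explicitly
posed, in the literature. Our main result answers it over all ground fields.\\[3mm]
{\bf Theorem A.}\, \emph{Every entire group law of dimension~$n$ over~$\K$ is
nilpotent of class at most~$n$.}\\[3mm]
In characteristic~$0$, we obtain a classification. Recall that the
Baker--Campbell--Hausdorff multiplication makes a nilpotent Lie algebra~$\cg$
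into a unipotent algebraic group $(\cg,*)$.\\[3mm]
{\bf Theorem B.}\, \emph{Let $\car(\K)=0$ and let $G$ be an entire group law
over~$\K$, with Lie algebra~$\cg$. Then $\cg$ is nilpotent, and $G$ is
isomorphic to $(\cg,*)$ as an analytic group over~$\K$. Thus the isomorphism
classes of entire group laws of dimension~$n$ correspond bijectively to
those of nilpotent Lie algebras of dimension~$n$.}\\[3mm]
No restriction on the residue characteristic is needed here. The restriction on
$\car(\K)$ is necessary: over each field of positive characteristic there is a
$3$-dimensional entire group law which is not isomorphic to any
algebraic group (Example~\ref{nonalg}). We do not classify the entire laws
in that case.

The main step towards Theorem~A applies to a larger class of groups.\\[3mm]
{\bf Theorem C.}\, \emph{Let $C$ be a complete, algebraically closed
non-archimedean field. Let $G$ be a smooth connected analytic group over~$C$ on
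which every bounded analytic function is constant. If $G(C)$ is not solvable,
then it contains an element of order~$\ell$ for each odd prime
$\ell\neq\car(C)$.}\\[3mm]
To prove this, we let $G$ act on its jets at the identity element. The image
of~$G$ is only an abstract subgroup of its Zariski closure~$H$. We show in
Section~\ref{secimage} that it nevertheless contains, with each
element~$\gamma$, the whole contraction group of~$\gamma$ in~$H$. If $H$ is not
solvable, the contraction groups of a suitable~$\gamma$ and of its inverse
generate a non-solvable algebraic group. Its torsion elements can be lifted
to~$G$ (Section~\ref{secC}). On the other hand, a cyclic group of order prime
to the residue characteristic cannot act freely on~$\A^n$. This yields
Theorem~A (Section~\ref{secA}). Theorem~B is proved in Section~\ref{secB}
by an approximation argument which shows that the exponential map is entire.

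Several of the tools are borrowed. The representation on jets goes back to
Rosenlicht~\cite{Ros}, and was used for analytic pro-$p$ groups by
Jaikin-Zapirain~\cite{Jai}. Enlarging an identity neighbourhood by means of a
contracting element is the idea behind Tits' theorem on unbounded open
subgroups (see~\cite{Pra}). The fixed point argument is P.\,A.~Smith's; for
algebraic actions on affine space, see~\cite{Se2}.

\section{General conventions and facts}\label{sec0}
Throughout, $C$ is a complete, algebraically closed, non-trivially valued
non-archimedean field. When $\K$ is given, $C$ is the completion of an
algebraic closure of~$\K$. Analytic spaces are rigid analytic
spaces~\cite{BGR}. Neighbourhoods of $C$-points refer to the topology
defined by the absolute value. Linear algebraic groups are smooth.
We write $[g,h]:=ghg^{-1}h^{-1}$.

\begin{numba}\label{entire}
{\bf Entire functions.}
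An entire function on~$C^n$ is constant if it is bounded, and also if it has no
zero. An entire function of one variable which is not a polynomial has
infinitely many zeros, and only finitely many in each disc. These facts follow
from the theory of Newton polygons, after restriction to lines.

An identity between entire maps over~$\K$ can be tested on $C$-points. An entire
group law is called nilpotent of class at most~$c$ if its $(c+1)$-fold
commutator map is trivial; this can therefore be tested on~$G(C)$. After a
translation, the identity element of an entire group law is the origin.
\end{numba}

\begin{numba}\label{identity}
{\bf The identity theorem.}
A smooth connected analytic space~$X$ over~$C$ is irreducible~\cite{Con}. Hence
$\cO(X)$ is an integral domain, and a closed analytic subset containing a
non-empty open subset of $X(C)$ is all of~$X$. In particular, two analytic maps
from~$X$ to an analytic group coincide if they have the same Taylor expansion
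at one point.
\end{numba}

\begin{numba}\label{finite}
{\bf Finite germs.}
The local ring $\cO_{X,x}$ at a $C$-point is a quotient of a ring of convergent
power series. It is Noetherian, and it is a regular domain if $X$ is smooth
at~$x$. Let $f\colon (X,x)\to (X',x')$ be a germ of an analytic map such that
$x$ is isolated in the fibre over~$x'$. Then
\[
f^*\colon \cO_{X',x'}\to\cO_{X,x}
\]
is a finite homomorphism. Moreover, the image under~$f$ of each neighbourhood
of~$x$ in $X(C)$ contains a neighbourhood of~$x'$ in the zero set of
$\ker(f^*)$ (see \cite{Abh} and~\cite{GR}).
\end{numba}

\begin{numba}\label{contr}
{\bf Contraction groups in algebraic groups.}
Let $H\sub\GL(V)$ be a connected linear algebraic group over~$C$. For a
cocharacter~$\lambda$ of~$H$, there is a smooth connected closed subgroup
$U_H(\lambda)$ whose points are the $h\in H(C)$ with
$\lim_{a\to0}\lambda(a)h\lambda(a)^{-1}=1$. A surjective homomorphism
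$\pi\colon H\to S$ maps $U_H(\lambda)$ onto $U_S(\pi\circ\lambda)$ (see
\cite[\S2.1]{CGP}).

Given $\gamma\in H(C)$, choose a maximal torus~$T$ containing the semisimple
part~$s$ of~$\gamma$. The map $\chi\mapsto-\log|\chi(s)|$ is a real linear
form on the character lattice of~$T$. A finite system of homogeneous linear
equations and strict inequalities with integer coefficients has an integral
solution if it has a real one. So there is a cocharacter~$\lambda$ of~$T$
such that
\begin{equation}\label{signs}
\langle\chi,\lambda\rangle\;\mbox{ and }\;-\log|\chi(s)|\;\mbox{ have the same sign}
\end{equation}
for each weight~$\chi$ of~$T$ on $\End(V)$. We set $U_\gamma:=U_H(\lambda)$. Then
\[
U_\gamma(C)\;=\;H(C)\cap(1+E_\gamma)\,,
\]
where $E_\gamma\sub\End(V)$ is the sum of the generalized eigenspaces of
$\Ad(\gamma)$ for the eigenvalues of absolute value less than~$1$. Consequently:
\begin{itemize}
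\item[(a)] $U_\gamma$ is normalized by~$\gamma$, and
$\gamma^mu\gamma^{-m}\to1$ as $m\to\infty$, for each $u\in U_\gamma(C)$.
\item[(b)] $\Ad(\gamma)-\id$ is invertible on $\Lie(U_\gamma)\sub E_\gamma$.
\item[(c)] $U_{\gamma^{-1}}=U_H(-\lambda)$.
\end{itemize}
\end{numba}

\section{The image of an analytic representation}\label{secimage}
In this section, $G$ is a smooth connected analytic group over~$C$ and
$\rho\colon G\to\GL(V)$ is a finite-dimensional analytic representation. We set
$\Gamma:=\rho(G(C))$ and let $H$ be the Zariski closure of~$\Gamma$. Since
$\cO(G)$ is a domain, $H$ is connected. We prove the following result.

\begin{prop}\label{contained}
For each $\gamma\in\Gamma$, we have $U_\gamma(C)\sub\Gamma$.
\end{prop}
In positive characteristic the differential of~$\rho$ may vanish, so we work
with germs rather than Lie algebras. Let $A$ and~$B$ be the analytic local rings
of $G$ and~$H$ at~$1$, let $\cm$ be the maximal ideal of~$B$, and put
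\[
\ca\;:=\;\ker(\rho^*\colon B\to A)\,.
\]
Let $Y\sub H(C)$ be the zero set of finitely many generators of~$\ca$, in
some identity neighbourhood. Only the germ of~$Y$ at~$1$ will matter.
By definition, $\rho$ maps a small identity neighbourhood of $G(C)$ into~$Y$.
There is a converse.

\begin{la}\label{germ}
For each identity neighbourhood $W\sub G(C)$, the set $\rho(W)$ contains a
neighbourhood of~$1$ in~$Y$.
\end{la}
\begin{proof}
Let $N$ be the scheme-theoretic kernel of~$\rho$, let $e$ be its dimension
at~$1$, and let $n:=\dim(G)$. Choose $x_1,\ldots,x_e\in A$ which induce a
system of parameters of $\cO_{N,1}$. They define a germ $Z\sub G$ of dimension
at least $n-e$, and $1$ is isolated in $Z\cap N$. By~{\bf\ref{finite}}, the
germ $\rho|_Z$ is finite.

Consider the multiplication $\mu\colon Z\times N\to G$. If $z\nu=1$ with
$z\in Z(C)$ and $\nu\in N(C)$, then $z\in Z(C)\cap N(C)$. Hence $(1,1)$ is isolated in its
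fibre, and $\mu^*\colon A\to\cO_{Z\times N,(1,1)}$ is finite. The target has
dimension at least~$n$, and $A$ is a domain of dimension~$n$. So $\mu^*$ is
injective.

We have $\rho\circ\mu=\rho|_Z\circ{\rm pr}_Z$, and ${\rm pr}_Z^*$ is injective
as well. Therefore $\ker(\rho|_Z^*)=\ca$. The assertion follows by
applying~{\bf\ref{finite}} to~$\rho|_Z$.
\end{proof}

\begin{la}\label{normal}
The ideal~$\ca$ is stable under conjugation by each element of $H(C)$.
\end{la}
\begin{proof}
It is stable under conjugation by~$\Gamma$, since $\rho$ is a homomorphism. For
each~$k$, conjugation gives an algebraic representation of~$H$ on $B/\cm^k$.
The $\Gamma$-stable subspace $(\ca+\cm^k)/\cm^k$ is thus $H(C)$-stable.
Finally, $\ca=\bigcap_k(\ca+\cm^k)$ by Krull's intersection theorem.
\end{proof}

\begin{la}\label{comm}
For each $h\in H(C)$, we have $[h,u]\in Y$ for all $u\in H(C)$ sufficiently
close to~$1$.
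\end{la}
\begin{proof}
Let $f\in\ca$. For $h\in H(C)$, let $f_h\in B$ be the germ of
$u\mapsto f([h,u])$. As $\ca$ is finitely generated, it suffices to show that
$f_h=0$.

Choose small polydiscs $P\sub G$ and $Q\sub H$ around the identity elements,
such that
\[
\Phi(g,u)\;:=\;f([\rho(g),u])
\]
is analytic on $P\times Q$. Fix $u\in Q(C)$. For $g$ near~$1$, the element
$u\rho(g)^{-1}u^{-1}$ lies in~$Y$ by Lemma~\ref{normal}, and it tends to~$1$
with~$g$. By Lemma~\ref{germ}, it equals $\rho(g')$ for some $g'$ near~$1$.
Hence $[\rho(g),u]=\rho(gg')\in Y$. Thus $\Phi(\cdot,u)$ vanishes near~$1$, and
hence on~$P$. This shows that $f_{\rho(g)}=0$ for all $g\in P(C)$.

The commutator map of~$H$ is a morphism which sends $H\times\{1\}$ to~$1$.
Therefore, for each~$k$, the map
\[
F_k\colon H\to B/\cm^k\,,\qquad h\mapsto f_h+\cm^k
\]
is regular. We have seen that $F_k\circ\rho$ vanishes on~$P$.
By~{\bf\ref{identity}} it vanishes on~$G$, and so $F_k=0$ by the density
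of~$\Gamma$. Since $k$ was arbitrary, $f_h=0$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{contained}.}
The map $u\mapsto[\gamma,u]$ sends $U_\gamma$ into itself. Its differential
at~$1$ is $\Ad(\gamma)-\id$, which is invertible by {\bf\ref{contr}}\,(b). By the
inverse function theorem, it maps each identity neighbourhood of
$U_\gamma(C)$ onto a set containing another one. Lemmas \ref{comm}
and~\ref{germ} now show that $\Gamma$ contains an identity neighbourhood of
$U_\gamma(C)$.

Given $u\in U_\gamma(C)$, we deduce from {\bf\ref{contr}}\,(a) that
$\gamma^mu\gamma^{-m}\in\Gamma$ for large~$m$. As $\gamma\in\Gamma$, it follows
that $u\in\Gamma$.\Punkt\medskip

\begin{prop}\label{big}
Assume that every bounded analytic function on~$G$ is constant, and that $H$ is
not solvable. Then $\Gamma$ contains $E(C)$ for some non-solvable, connected,
closed algebraic subgroup $E\sub H$.
\end{prop}
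\begin{proof}
Let $\pi\colon H\to S$ be the quotient by the radical, so that $S$ is semisimple
and non-trivial. The characteristic polynomial of $\Ad_S(x)$ is not constant as
a function of $x\in S$, as one sees on a maximal torus. By density, one of its
coefficients pulls back to a non-constant, and hence unbounded, analytic
function on~$G$. So there is $\gamma\in\Gamma$ such that $\Ad_S(\pi(\gamma))$ has
an eigenvalue of absolute value greater than~$1$.

Let $s$, $T$ and~$\lambda$ be as in~{\bf\ref{contr}}. Then
$|\alpha(\pi(s))|\neq1$ for some root~$\alpha$ of~$S$ relative to $\pi(T)$. The
character $\alpha\circ\pi$ is a weight of~$T$ on $\Lie(H)\sub\End(V)$. Thus
$\langle\alpha,\pi\circ\lambda\rangle\neq0$, by~(\ref{signs}).

Let $E$ be the subgroup generated by $U_\gamma=U_H(\lambda)$ and
$U_{\gamma^{-1}}=U_H(-\lambda)$. It is closed and connected, and $E(C)$ is
generated as an abstract group by $U_\gamma(C)$ and $U_{\gamma^{-1}}(C)$
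(see \cite[Proposition~2.2]{Bor}). Hence $E(C)\sub\Gamma$, by
Proposition~\ref{contained}. The group $\pi(E)$ contains the root groups of
both $\alpha$ and~$-\alpha$, so $E$ is not solvable.
\end{proof}

\section{Proof of Theorem~C}\label{secC}
We need a representation with small kernel, and a way to lift torsion
elements through that kernel.

\begin{la}\label{jets}
A smooth connected analytic group~$G$ over~$C$ has a finite-dimensional analytic
representation~$\rho$ such that the kernel of~$\rho$ in $G(C)$ lies in the
second term of the upper central series of $G(C)$.
\end{la}
\begin{proof}
Let $A$ be the local ring of~$G$ at~$1$, with maximal ideal~$\cm_A$. Conjugation
defines analytic representations $\rho_k\colon G\to\GL(A/\cm_A^k)$, and $\rho_k$
is a quotient of~$\rho_{k+1}$. By~{\bf\ref{identity}}, an element in the kernel of
every~$\rho_k$ is central.

Fix an affinoid identity neighbourhood $W\sub G$. The ideals of $\cO(W)$
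generated by the matrix entries of $\rho_k-\id$ increase with~$k$. As $\cO(W)$ is
Noetherian, they are constant from some~$k$ on. For this~$k$, put
$\rho:=\rho_k$. Then each element of $W(C)\cap\ker(\rho)$ is central.

Let $g\in\ker(\rho)$ and $y\in G(C)$. For $x$ near~$1$, the commutator $[g,x]$
lies in $W(C)\cap\ker(\rho)$, whence $[[g,x],y]=1$. By~{\bf\ref{identity}}, this
equation holds for all $x\in G(C)$.
\end{proof}

Given an odd prime~$\ell$, call a pair $(t,w)$ of elements of a group an
\emph{$\ell$-pair} if $t$ has order~$\ell$ and $wtw^{-1}=t^{-1}$.

\begin{la}\label{lift}
If a group has an $\ell$-pair, then so does each of its central extensions.
\end{la}
\begin{proof}
Let $\tilde t$ and~$\tilde w$ be lifts of the members of an $\ell$-pair $(t,w)$.
Then $\tilde w\tilde t\tilde w^{-1}=\tilde t^{-1}z$ with $z$ in the central
kernel. The element $v:=\tilde t^{2}z^{-1}$ satisfies
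$\tilde wv\tilde w^{-1}=v^{-1}$. Its power $v^\ell$ is central and is inverted
by~$\tilde w$, so $v^{2\ell}=1$. Since $v^2$ maps to $t^4\neq1$, the pair
$(v^2,\tilde w)$ is an $\ell$-pair.
\end{proof}

\noindent{\bf Proof of Theorem~C.}
Let $\rho$ be as in Lemma~\ref{jets}, and let $\Gamma$ and~$H$ be as in
Section~\ref{secimage}. The kernel of~$\rho$ is nilpotent and $G(C)$ is not
solvable. Hence $H$ is not solvable, and Proposition~\ref{big} provides a
non-solvable connected algebraic group~$E$ with $E(C)\sub\Gamma$.

Let $T$ be a maximal torus of~$E$. It maps isomorphically onto a maximal torus
of the reductive quotient of~$E$, and the two Weyl groups agree. This quotient
is not a torus, so it has a coroot~$\alpha^\vee$, which we regard as a cocharacter
of~$T$. Let $w\in N_E(T)(C)$ represent the corresponding reflection, and let
$\zeta\in C$ be a primitive $\ell$-th root of unity. The kernel
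of~$\alpha^\vee$ has at most two points, and $w$ takes $\alpha^\vee$ to
$-\alpha^\vee$. Thus $(\alpha^\vee(\zeta),w)$ is an $\ell$-pair in~$\Gamma$.

Let $Z_0$ be the intersection of $\ker(\rho)$ with the centre of $G(C)$. By
Lemma~\ref{jets}, both maps in
\[
G(C)\;\to\;G(C)/Z_0\;\to\;\Gamma
\]
are central extensions. Applying Lemma~\ref{lift} twice, we obtain an
$\ell$-pair in $G(C)$.\Punkt

\section{Entire group laws are nilpotent}\label{secA}
We use two theorems of Berkovich~\cite{Ber}. Let $\ell$ be a prime different
from the residue characteristic of~$C$. First, the \'etale cohomology with
coefficients in $\Z/\ell\Z$ of an algebraic variety over~$C$ agrees with that of
its analytification \cite[\S7.5]{Ber}. Second, a paracompact analytic space of
dimension~$n$ over~$C$ has $\ell$-cohomological dimension at most~$2n$
\cite[Theorem~4.2.6]{Ber}.

\begin{la}\label{smith}
Let $G$ be an entire group law over~$C$, and let $\ell$ be a prime different from
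the residue characteristic. Then $G(C)$ has no element of order~$\ell$.
\end{la}
\begin{proof}
Otherwise, translation by such an element is an automorphism~$\sigma$ of
$X:=\A^n$ of order~$\ell$, without fixed points over any extension of~$C$.
We construct the quotient of~$X$ by $\Delta:=\langle\sigma\rangle$.

For $r\in|C^\times|$, let $W_r$ be the set of points at which all the functions
$x_j\circ\sigma^i$ have absolute value at most~$r$, where $x_1,\ldots,x_n$ are the
coordinates. These sets are $\Delta$-stable affinoids which exhaust~$X$. Write
\[
\prod_{i=0}^{\ell-1}(T-x_j\circ\sigma^i)\;=\;T^\ell+a_{j1}T^{\ell-1}+\cdots+a_{j\ell}\,.
\]
For $r<r'$, the set $W_r$ is the Weierstrass domain in $W_{r'}$ defined by the
inequalities $|a_{jk}|\leq r^k$, and the functions $a_{jk}$ are
$\Delta$-invariant. The algebras $\cO(W_r)^\Delta$ are affinoid
\cite[6.3.3]{BGR}. Averaging over~$\Delta$ shows that $W_r/\Delta$ is the
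Weierstrass domain in $W_{r'}/\Delta$ defined by the same inequalities. The union
of these quotients is a paracompact analytic space~$X'$ of dimension~$n$.
As the action is free, $X\to X'$ is a finite \'etale Galois covering with
group~$\Delta$.

By the comparison theorem, $H^q(X,\Z/\ell\Z)=0$ for $q>0$. The Hochschild--Serre
spectral sequence therefore gives
\[
H^q(X',\Z/\ell\Z)\;\cong\;H^q(\Delta,\Z/\ell\Z)\;\neq\;0
\qquad\mbox{for all $q\geq0$.}
\]
This contradicts the bound on the cohomological dimension of~$X'$.
\end{proof}

\begin{la}\label{class}
If an entire group law~$G$ of dimension~$n$ over~$C$ is nilpotent of
class~$c$, then $c\leq n$.
\end{la}
\begin{proof}
We may assume that $c\geq1$. Let $F$ be a free group of countably infinite rank,
with lower central series $F=F_1\supseteq F_2\supseteq\cdots$. A word $w\in F$
in $m$ variables defines an entire map $G^m\to G$. It thus defines a
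homomorphism~$w^*$ from $R:=C[\![x_1,\ldots,x_n]\!]$ to a power series ring in $mn$
variables. Put
\[
\cp_k\;:=\;\bigcap_{w\in F_k}\ker(w^*)\,.
\]
This ideal is prime. Indeed, suppose that $w^*f\neq0$ and $(w')^*f'\neq0$ with
$w,w'\in F_k$. We may take $w$ and~$w'$ in disjoint sets of variables. Then
$(ww')^*$ kills neither $f$ nor~$f'$, so it does not kill~$ff'$.

We have $0=\cp_1\sub\cp_2\sub\cdots$. Moreover, $\cp_{c+1}$ is the maximal ideal
of~$R$, whereas $\cp_c$ is not. We claim that $\cp_k=\cp_{k+1}$ implies
$\cp_{k+1}=\cp_{k+2}$. Given the claim, the chain from $\cp_1$ to $\cp_{c+1}$ is
strictly increasing, and so $c\leq\dim(R)=n$.

To prove the claim, let $f\in\cp_{k+2}$ and $w\in F_{k+1}$. Write
$w=\prod_{i=1}^r[u_i,v_i]^{\epsilon_i}$ with $u_i\in F_k$, $v_i\in F$ and
$\epsilon_i=\pm1$. Consider the power series
\[
\Phi(a_1,\ldots,a_r,b_1,\ldots,b_r)\;:=\;
f\Big(\prod_{i=1}^r[a_i,b_i]^{\epsilon_i}\Big)\,.
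\]
It vanishes whenever the $a_i$ are replaced by words from $F_{k+1}$, in
disjoint sets of new variables. Fix such replacements for $a_2,\ldots,a_r$, and
expand in all variables other than~$a_1$. Each coefficient is a series in~$a_1$
which lies in $\cp_{k+1}=\cp_k$. So the vanishing persists if $a_1$ is replaced
by a word from~$F_k$ instead. We repeat this for $a_2,\ldots,a_r$ in turn.
Finally, we identify variables and substitute $b_i=v_i$. This gives $w^*f=0$,
as required.
\end{proof}

\noindent{\bf Proof of Theorem~A.}
By~{\bf\ref{entire}}, we may work over~$C$, and every bounded analytic function
on~$G$ is constant. Choose an odd prime~$\ell$ different from the residue
characteristic; then also $\ell\neq\car(C)$. By Lemma~\ref{smith} and
Theorem~C, the group $G(C)$ is solvable.

Let $\rho$ be as in Lemma~\ref{jets}. The Zariski closure of its image is
connected and solvable, so $\rho$ is triangular in a suitable basis, by the
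Lie--Kolchin theorem. The diagonal entries of~$\rho$ are entire functions without
zeros. They are thus constant, and equal to~$1$. Hence $\rho(G(C))$ is nilpotent.
Since $\ker(\rho)$ lies in the second centre, $G(C)$ is nilpotent as well.
Lemma~\ref{class} bounds the class.\Punkt

\section{The exponential map in characteristic {\boldmath$0$}}\label{secB}
Let $\car(\K)=0$, and let $G$ be an entire group law over~$\K$ with Lie
algebra~$\cg$. By Theorem~A, the Lie algebra is nilpotent, since an iterated
bracket is the multilinear part of the corresponding commutator map. We use
the coordinates of~$G$ to identify~$\cg$, as a vector space, with~$\K^n$. By formal
Lie theory \cite[Part~II, Chapter~V]{Se1}, there is a unique formal
homomorphism
\[
L\colon G\to(\cg,*)
\]
over~$\K$ whose differential at the origin is the identity. We show that both $L$
and its inverse are entire.

\begin{la}\label{log}
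The series $L$ is entire.
\end{la}
\begin{proof}
By Ado's theorem, we may regard~$\cg$ as a Lie algebra of strictly upper
triangular matrices. Then $M:=\exp\circ\,L$ is a formal homomorphism to the
unitriangular group. It satisfies $dM=M\omega$, where $\omega$ is the left
invariant Maurer--Cartan form of~$G$. The coefficients of~$\omega$ are entire, and
\[
dM_{ij}\;=\;\sum_{i\leq k<j}M_{ik}\,\omega_{kj}\qquad\mbox{for $i<j$.}
\]
There is $\kappa\geq0$ with $|m|^{-1}\leq m^\kappa$ for all positive
integers~$m$. So a formal series is entire if all its partial derivatives are.
By induction on $j-i$, each $M_{ij}$ is entire. Hence so is $L=\log\circ\,M$, the
logarithm being a polynomial on unitriangular matrices.
\end{proof}

The next lemma will let us isolate the linear term of an entire curve using
additions only.

\begin{la}\label{tau}
There is $R\geq1$ with the following property. For each $d\geq1$, there are
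$\tau_1,\ldots,\tau_d\in C$ with $|\tau_j|\leq R$ such that
\[
\sum_{j=1}^d\tau_j=1\qquad\mbox{and}\qquad
\sum_{j=1}^d\tau_j^i=0\quad\mbox{for $2\leq i\leq d$.}
\]
\end{la}
\begin{proof}
Define the $\tau_j$ by
$\prod_{j=1}^d(1-\tau_jT)=\sum_{i=0}^d(-T)^i/i!$. Taking formal logarithms
modulo $T^{d+1}$ gives the stated power sums. The $\tau_j$ are the roots of a
monic polynomial with coefficients $\pm1/i!$, whence
$|\tau_j|\leq\max_{1\leq i\leq d}|i!|^{-1/i}$. We can therefore take
$R:=|p|^{-1/(p-1)}$ in residue characteristic $p>0$, and $R:=1$ in residue
characteristic~$0$.
\end{proof}

We now extend scalars to~$C$. Let $B$ be a closed polydisc over~$C$ with
centre~$0$, and let $I\sub\cO(B)$ be the ideal of functions vanishing at~$0$,
with the supremum norm. The analytic maps $B\to\cg$ which vanish at~$0$ form a
group
\[
\cM\;:=\;(\cg\otimes I,*)\,.
\]
Let $\cL\sub\cM$ be the set of all maps $L\circ f$, where $f\colon B\to G$ is
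analytic and $f(0)$ is the identity element.

\begin{prop}\label{lifting}
We have $\cL=\cM$.
\end{prop}
\begin{proof}
As $L$ is a homomorphism, $\cL$ is a subgroup of~$\cM$, and it is normalized by
the constant maps with values in $L(G(C))$. By the inverse function theorem, $L$
has an analytic inverse on a small closed polydisc $D\sub\cg$ around~$0$. Thus
$D(C)\sub L(G(C))$, and $\cL$ contains each element of~$\cM$ with values in~$D$.

Let $\cg=\cg^1\supseteq\cg^2\supseteq\cdots$ be the lower central series. Put
$\cM^k:=\cg^k\otimes I$, and let $\cL_k$ be the image of $\cL\cap\cM^k$ in
the additive group
\[
\cM^k/\cM^{k+1}\;=\;(\cg^k/\cg^{k+1})\otimes I\,.
\]
Since $\cg$ is nilpotent, it suffices to show that $\cL_k$ is the whole of
this group, for each~$k$.

Let $k=1$. The subgroup $\cL_1$ contains a ball around~$0$, so it is open and
hence closed. Let $X\in\cg$ and $\varphi\in I$. For $a\in C$, regard $aX$ as a
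point of $G=\A^n$, and let $c(a)$ be the image of $L(aX)$ in $\cg/\cg^2$. Then
$c(a)=\sum_{i\geq1}c_ia^i$ is entire, and $c_1=X+\cg^2$. Furthermore,
$c(\tau\varphi)\in\cL_1$ for each $\tau\in C$. With $\tau_1,\ldots,\tau_d$ as in
Lemma~\ref{tau}, we obtain
\[
\sum_{j=1}^dc(\tau_j\varphi)\;=\;c_1\otimes\varphi
\,+\,\sum_{i>d}\Big(\sum_{j=1}^d\tau_j^i\Big)c_i\otimes\varphi^i\;\in\;\cL_1\,.
\]
The last sum has norm at most $\max_{i>d}\|c_i\|(R\|\varphi\|)^i$. This tends
to~$0$ as $d\to\infty$, because $c$ is entire. Hence
$c_1\otimes\varphi\in\cL_1$. Such elements generate $(\cg/\cg^2)\otimes I$
additively, which settles the case $k=1$.

Assume the assertion for~$k$. Let $X\in\cg^k$, $\varphi\in I$ and $X'\in D(C)$.
Choose $F\in\cL\cap\cM^k$ congruent to $X\otimes\varphi$ modulo $\cM^{k+1}$. The
group commutator of~$F$ with the constant map~$X'$ lies in $\cL\cap\cM^{k+1}$.
Modulo $\cM^{k+2}$, it equals $[X,X']\otimes\varphi$, where the bracket is that
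of~$\cg$. As $D(C)$ spans~$\cg$, these elements generate
$(\cg^{k+1}/\cg^{k+2})\otimes I$ additively.
\end{proof}

\noindent{\bf Proof of Theorem~B.}
Let $L^{-1}$ be the formal inverse of~$L$; its coefficients lie in~$\K$. Let
$B\sub\cg$ be a closed polydisc around~$0$, of any radius in $|C^\times|$. By
Proposition~\ref{lifting}, the inclusion $B\to\cg$ has the form $L\circ f$ with
$f\colon B\to G$ analytic and $f(0)=0$. The Taylor series of~$f$ must be
$L^{-1}$, which therefore converges on~$B$. Thus $L^{-1}$ is entire. Together
with Lemma~\ref{log}, this shows that $L$ is an isomorphism of analytic groups
over~$\K$.

The last assertion follows, because $(\cg,*)$ is an entire group law with Lie
algebra~$\cg$ for each nilpotent Lie algebra~$\cg$.\Punkt

\section{Examples and open problems}\label{secex}
The first example shows that affine space cannot be replaced by a polydisc in
Theorem~A, and that the hypothesis on bounded functions is needed in Theorem~C.

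\begin{example}
Let $G$ be the group of matrices in $\SL_2$ for which all entries of $g-1$ have
absolute value less than~$1$. Its underlying space is the open unit polydisc
of dimension~$3$. The group $G(C)$ is Zariski dense in $\SL_2$, so it is not
solvable. It has no non-trivial element of finite order prime to the residue
characteristic, since such an element would be diagonalizable with all
eigenvalues equal to~$1$.
\end{example}

The next example shows that Theorem~B fails in each positive characteristic.

\begin{example}\label{nonalg}
Let $\car(\K)=p>0$ and choose $\pi\in\K$ with $0<|\pi|<1$. The series
\[
e(y)\;:=\;\sum_{i\geq0}\pi^{ip^i}y^{p^i}
\]
is entire and additive, and it is not a polynomial. Hence
\[
(x,y,z)(x',y',z')\;:=\;\big(x+x',\;y+y',\;z+z'+x\,e(y')\big)
\]
is an entire group law~$G$ of dimension~$3$. The centralizer of $(1,0,0)$ is the
analytic subgroup defined by $e(y)=0$. By~{\bf\ref{entire}}, it has infinitely
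many connected components over~$C$.

In an algebraic group, a centralizer has only finitely many connected
components, and the same is then true of its analytification. So $G$ is not
isomorphic to the analytification of an algebraic group, even over~$C$.
\end{example}

The group in Example~\ref{nonalg} has finite exponent, as does every unipotent
algebraic group in characteristic~$p$. Our arguments exclude only torsion of order
prime to~$p$, and they leave the following question undecided.

\begin{problem}
Let $G$ be an entire group law of dimension~$n$ over a field of
characteristic $p>0$. Does $G(C)$ have finite exponent? If so, does the
exponent divide~$p^n$\,?
\end{problem}

\end{document}
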